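\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The Weeks manifold and the figure-eight sister]{On the asymptotic expansion of the Reshetikhin--Turaev invariants of the Weeks manifold and of all hyperbolic Dehn fillings of the figure-eight sister}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the volume conjecture of Chen and Yang, with an asymptotic expansion to all orders, for every closed hyperbolic $3$-manifold obtained by Dehn filling the sister of the figure-eight knot complement. No slope is excluded. In particular, the conjecture holds for the Weeks manifold, the smallest closed orientable hyperbolic $3$-manifold. The proof rests on an exact formula which gives the quantum trace of the monodromy, up to a subexponential error, as the squared modulus of one Mellin--Barnes integral.
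\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CZ2}, Chen and Zhu study the colored Jones polynomials of twist knots at the roots of unity $e^{2\pi i/(N+1/M)}$ and $e^{2\pi i/N}$. They end by asking for the asymptotic expansion of the Reshetikhin--Turaev invariants of surgeries on these knots. Behind this question is the conjecture of Chen and Yang \cite{CY}: for a closed oriented hyperbolic $3$-manifold $M$, as $r$ runs over the odd integers,
\begin{equation}\label{CY}
\lim_{r\to\infty}\frac{4\pi}{r}\log\RT_r(M)=\Vol(M)+i\,\CS(M)\mod i\pi^2\mathbb Z .
\end{equation}

Ohtsuki \cite{Oh} and Wong and Yang \cite{WY} proved \eqref{CY} for the hyperbolic surgeries on the figure-eight knot. The other published closed cases that we know of are long Dehn fillings, either of twist knots \cite{CZ3,GMWY} or of fundamental shadow links \cite{Sh,MWYY}. None of these results reaches the Weeks manifold, which has the least volume, $0.9427\ldots$, among closed orientable hyperbolic $3$-manifolds \cite{GMM}. Its first homology is $(\mathbb Z/5)^2$, so it is not a surgery on any knot in $S^3$.

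In this paper we treat all hyperbolic fillings of the figure-eight sister, and the Weeks manifold is one of them. Let $E_0$ be the figure-eight knot complement and $E_1$ its sister. For $\varepsilon\in\{0,1\}$, let $M_\varepsilon(m/p)$ be the filling of $E_\varepsilon$ defined in Section \ref{manifolds}, where $p\ge0$ and $\gcd(m,p)=1$. Put
\[
s=m+\varepsilon p/2 .
\]
The filling is hyperbolic exactly when
\begin{equation}\label{hyp}
p\ge5\quad\text{or}\quad|s|>1 ,
\end{equation}
and then $p\ge1$ and $s\ne0$. Changing the sign of $s$ gives the mirror image, so we assume $s>0$.

Let $\Lambda$ be the holomorphic Lobachevsky function. We set
\[
\alpha(\xi)=\arcsin(e^\xi/2),\qquad \Xi(\xi)=\Lambda(\alpha(\xi))+\xi\alpha(\xi),
\]
and define the potential function by
\begin{equation}\label{V}
V(y)=V_0(y)+\frac{i(sy^2-2\pi y)}{p},\qquad V_0(y)=2\Xi(iy/2)+2\Xi(-iy/2).
\end{equation}
By Proposition \ref{critical}, $V$ has a unique critical point $y_0$ with $0<\re y_0<\pi$ and $\im y_0<0$. Write $T_\pm=\tan\alpha(\pm iy/2)$ and choose $m^*$ with $mm^*\equiv1\pmod p$. At $y=y_0$ we put
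\begin{align}
\zeta&=V(y_0)+i\pi^2\Big(\frac{m^*}{p}+\frac\varepsilon2\Big),\\
\omega&=4\sin\Big(\frac{y_0-\pi m^*}{p}\Big)\frac{\sqrt{T_+}\sqrt{T_-}}{\sqrt{p(T_++T_-)-4is}}\ \neq0 .
\end{align}

\begin{theorem}\label{main}
Let $M=M_\varepsilon(m/p)$ satisfy \eqref{hyp}, with $s>0$. There are constants $\kappa_1,\kappa_2,\dots$ such that, for every $L\geq0$, as $r\to\infty$ through odd integers,
\[
\RT_r(M)=C_r\,\omega\,e^{\frac{r}{4\pi}\zeta}\Big(1+\sum_{l=1}^L\frac{\kappa_l}{r^l}+O\Big(\frac1{r^{L+1}}\Big)\Big).
\]
Here $C_r=e^{\pi i(c_1r/4+c_2)}$, with $c_1\in\mathbb Z$ and $c_2\in\mathbb Q$ independent of $r$.
\end{theorem}

The constants have the meaning predicted in \cite{CY,Oh,GRY}.

\begin{lemma}\label{geometry}
The manifold $M=M_\varepsilon(m/p)$ is hyperbolic if and only if \eqref{hyp} holds. In that case, for $s>0$,
\[
\zeta\equiv\Vol(M)+i\,\CS(M)\mod i\pi^2\mathbb Z,\qquad \omega^{-2}=\pm i\,\Tor(M),
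\]
where $\Tor(M)$ is the adjoint Reidemeister torsion of the hyperbolic holonomy.
\end{lemma}

The sister is a $\pm5$-filling of one cusp of the Whitehead link, the sign depending on the chirality of the link. The twist knots and the Weeks manifold arise by filling the other cusp (see \cite{MP}). So we obtain the following.

\begin{corollary}
Conjecture \eqref{CY} holds for every closed hyperbolic Dehn filling of the figure-eight sister. In particular it holds for the Weeks manifold. It also holds for the corresponding $\pm5$-surgery on every twist knot, whenever that surgery is hyperbolic.
\end{corollary}

\begin{remark}
The case $\varepsilon=0$ is due to \cite{Oh,WY}. We include it because the proof is the same. The new case is $\varepsilon=1$. We do not prove \eqref{CY} in general, and we answer the question of \cite{CZ2} for all twist knots at one slope only.
\end{remark}

The outline of the proof, Poisson summation followed by the saddle point method, is Ohtsuki's \cite{Oh}. The use of concavity to find contours follows \cite{WY}. Passing from one parity of colors to all integers by a reflection is an idea of \cite{MWYY,MWY}, and it removes a dominant Fourier term, like the ``big cancellation'' of \cite{CZ2}.

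The difficulty with short slopes is that truncating a state sum leaves errors which can be larger than the invariant. We avoid truncation by means of the exact formula of Proposition \ref{exact}. It is in the spirit of the factorizations of state integrals in \cite{GK}, and it leaves an error smaller than every exponential.

The paper is arranged as follows. Section \ref{prelim} fixes notation. In Section \ref{potential} we prove the exact formula and derive the potential function from it. Section \ref{poisson} turns the invariant into a contour integral. Theorem \ref{main} and Lemma \ref{geometry} are proved in Section \ref{asymptotic}.

\section{Preliminaries}\label{prelim}

\subsection{Reshetikhin--Turaev invariants}
Throughout, $r\ge7$ is odd and
\[
h=\frac{2\pi}{r},\qquad q=e^{ih},\qquad \{n\}=q^n-q^{-n},\qquad [n]=\frac{\{n\}}{\{1\}} .
\]
Binomial coefficients in square brackets are formed from the numbers $[n]$. We use the $SO(3)$ theory of \cite{BHMV} at $A=e^{ih/2}$, normalized by $\RT_r(S^2\times S^1)=1$ as in \cite{WY,MWYY}. A \emph{color} is an odd integer $n$ with $1\le n\le r-2$. It stands for the Jones--Wenzl idempotent on $n-1$ strands. The matrices indexed by colors
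\[
S_{nn'}=\frac{2}{\sqrt r}\sin(hnn'),\qquad T=\operatorname{diag}(A^{n^2-1})
\]
represent the usual generators of the modular group, and $S^2=1$.

We write $\doteq$ for equality up to a factor $e^{\pi i(c_1r/4+c_2+c_3/r)}$, where $c_1\in\mathbb Z$ and $c_2,c_3\in\mathbb Q$ depend neither on $r$ nor on the colors. The framing anomaly $e^{-\pi i(3/r+(r+1)/4)}$ is such a factor.

Write $m/p=m_1-1/(m_2-1/(\cdots-1/m_t))$ with $m_2,\dots,m_t\ge2$. If $M$ is obtained by $m/p$-surgery on a framed knot $K$ in a closed manifold $N$, then
\begin{equation}\label{surgery}
\RT_r(M)\doteq\sum_n\RT_r(N,K;n)\,(T^{m_1}S\cdots T^{m_t}S)_{n1}.
\end{equation}

\subsection{The figure-eight knot complement and its sister}\label{manifolds}
Consider a torus with one banded point. Let $\varphi=t_at_b^{-1}$, where $t_a,t_b$ are the Dehn twists along two curves that meet once. Let $\iota$ be the half twist: it acts as $-1$ on homology, and its square is a full twist of the band.

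Let $N_\varepsilon$ be the mapping torus of $\iota^\varepsilon\varphi$, and let $K_\varepsilon\subset N_\varepsilon$ be the framed knot swept out by the point. We choose the sense of $\iota$ so that $\iota^2$ raises this framing by one. Then $E_\varepsilon=N_\varepsilon\setminus K_\varepsilon$, and $M_\varepsilon(m/p)$ is the $m/p$-surgery on $K_\varepsilon$. The manifold $N_0$ is the $0$-surgery on the figure-eight knot, and $K_0$ is a $0$-framed meridian of that knot.

\begin{lemma}\label{half}
We have $\RT_r(N_1,K_1;2c+1)\doteq(-1)^cq^{c(c+1)}\RT_r(N_0,K_0;2c+1)$.
\end{lemma}

\begin{proof}
Up to the anomaly, each invariant is the trace of the monodromy on the space of the torus with one point of color $2c+1$. This space is spanned by lollipop graphs in a solid torus, with an even number $b$ of strands on the loop and $2c$ strands on the stick.

The map $\iota$ extends over the solid torus and turns the loop halfway round the stick. This creates one crossing next to the vertex, together with a change of framing of the loop that does not depend on $c$. By the twist formula \cite{KL}, the crossing contributes $((-1)^{b-c}A^{b(b+2)-2c(c+1)})^{\mp1}$. For $c=0$ the total factor is $1$. Hence $\iota$ acts by the scalar $((-1)^cA^{2c(c+1)})^{\pm1}$. The sign is $+$, because $\iota^2$ acts by $A^{4c(c+1)}$.
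\end{proof}

\subsection{Lobachevsky function}
On the strip $0<\re\alpha<\pi$, the function $\Lambda$ is defined by $\Lambda'(\alpha)=-\log(2\sin\alpha)$ and $\Lambda(0+)=0$. It satisfies $\Lambda(\pi-\alpha)=-\Lambda(\alpha)$ and
\begin{equation}\label{vert}
\partial_\tau\re\Lambda(\sigma+i\tau)=\arctan(\cot\sigma\tanh\tau).
\end{equation}
So $\re\Lambda$ is strictly concave on vertical lines with $\sigma>\pi/2$, and
\begin{equation}\label{linear}
\re\Lambda(\sigma+i\tau)\le\Lambda(\sigma)+(\tfrac\pi2-\sigma)|\tau|\qquad(0<\sigma\le\tfrac\pi2).
\end{equation}

The functions $\alpha$ and $\Xi$ are holomorphic on
\[
\Sigma=\{|\im\xi|<\pi/2\}\setminus[\log2,\infty).
\]
There $0<\re\alpha<\pi/2$, so $\re\tan\alpha>0$. Also $\im\alpha$ has the sign of $\im\xi$, and
\[
\alpha'=\tan\alpha,\qquad\Xi'=\alpha .
\]
Since $\Xi\to0$ as $\re\xi\to-\infty$, we have $\re\Xi>0$ on $\Sigma$ and $\re\Xi=0$ on the lines $\im\xi=\pm\pi/2$. Finally, $\Xi(\log2)=\frac\pi2\log2$.

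\subsection{Quantum dilogarithm function}
Let $S_b$ be the double sine function with $b^2=2/r$, and put $U(\alpha)=1/S_b(\frac{\alpha}{\pi b}+\frac b2)$. We use the following standard facts; see \cite[Section 2.3]{MWY} and \cite{MWYY,Oh}.

\begin{lemma}\label{U}
The function $U$ is holomorphic near the strip $0\le\re\alpha\le\pi$, and it is positive on $[0,\pi]$.
\begin{enumerate}
\item $U(\alpha-h/2)=2\sin\alpha\;U(\alpha+h/2)$ and $U(h/2)=\sqrt{r/2}$.
\item For fixed $r$, we have $U(\sigma+i\tau)=O(e^{(\pi/2-\sigma)|\tau|/h})$ on the strip.
\item The difference $\log U-\Lambda/h$ is $O(1)$ on $[0,\pi]$, and it is $O(h)$ uniformly on each strip $\epsilon\le\re\alpha\le\pi-\epsilon$. On compact subsets of the open strip it has an asymptotic expansion in powers of $h$ with holomorphic coefficients.
\end{enumerate}
\end{lemma}

\subsection{Saddle point method}
Suppose that $g$ is holomorphic near a compact path $\gamma$. Suppose that $\re g$ attains its maximum on $\gamma$ only at an interior point $z_0$, where $g'(z_0)=0$ and $\re(g''(z_0)\dot\gamma^2)<0$. Let $a_h$ be a holomorphic amplitude with a uniform expansion $a_0+a_1h+\cdots$. Then
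\[
\int_\gamma a_he^{g/h}dz=\dot\gamma\sqrt{\frac{2\pi h}{-g''(z_0)\dot\gamma^2}}\;e^{g(z_0)/h}\big(a_0(z_0)+O(h)\big),
\]
with a full expansion in powers of $h$. If $g$ depends holomorphically on parameters, the expansion is locally uniform in them and has holomorphic coefficients.

\section{Calculations of the potential function}\label{potential}

\subsection{The trace as a continuant}
The continuant $\mathcal C(z_1,\dots,z_n)$ is defined by $\mathcal C()=1$, $\mathcal C(z_1)=z_1$ and
\[
\mathcal C(z_1,\dots,z_n)=z_n\,\mathcal C(z_1,\dots,z_{n-1})+\mathcal C(z_1,\dots,z_{n-2}).
\]
Put $F_d=\mathcal C(q^{-(d-1)},q^{-(d-2)},\dots,q^{d-1})$. This is a $q$-Fibonacci polynomial of the kind studied by Schur and Carlitz \cite{Ca}.

\begin{proposition}\label{continuant}
For $1\le d\le(r-1)/2$ we have $\RT_r(N_0,K_0;r-2d)=F_d$.
\end{proposition}

\begin{proof}
By Habiro's formula \cite{Ha}, the bracket of the $0$-framed figure-eight knot with color $n$ is
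\[
J_n=\frac1{\{1\}}\sum_{k=0}^{(r-3)/2}\prod_{l=-k}^{k}\{n+l\}.
\]
The terms with larger $k$ vanish at our root of unity. The $q$-binomial theorem gives
\[
J_n=\sum_{c=0}^{(r-3)/2}G_c\,[n(2c+1)],\qquad G_c=\sum_{k=c}^{(r-3)/2}(-1)^{k-c}\qb{2k+1}{k-c}.
\]
Since $K_0$ is a meridian and $S^2=1$,
\[
\RT_r(N_0,K_0;2c+1)=\frac{2\sin h}{\sqrt r}\sum_nS_{2c+1,n}J_n=G_c .
\]
Put $2c+1=r-2d$ and $k=c+l$. Using $[r-n]=-[n]$, we get
\[
G_c=\sum_{l=0}^{d-1}\qb{2d-1-l}{l}.
\]

By Euler's rule, a continuant is the sum of all products obtained by deleting disjoint pairs of adjacent entries. The product of all entries of $F_d$ is $1$. So deleting the pairs $(q^{e_\nu},q^{e_\nu+1})$, for $1\le\nu\le l$ and $e_1<\dots<e_l$, leaves $\prod_\nu q^{-2e_\nu-1}$.

Replace $e_\nu$ by $e_\nu-\nu+\frac{l+1}2$, which does not change this product. The new values form an arbitrary $l$-element subset of $2d-1-l$ consecutive numbers centered at $-\frac12$. The terms with $l$ deletions therefore add up to $\qb{2d-1-l}{l}$.
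\end{proof}

\subsection{An exact formula}
Put $u(a)=U((a+\frac12)h)$, so that $u(a-1)=2\sin(ha)u(a)$. For an integer $B\ge1$ with $Bh<\pi$, define
\begin{equation}\label{X}
X(\xi)=\sum_{a=0}^{B-1}u(a)e^{a\xi}+\int_{B-\frac12+i\infty}^{B-\frac12-i\infty}\frac{u(a)e^{a\xi}}{1-e^{-2\pi ia}}\,da .
\end{equation}
At the point $a=B-\frac12+i\tau/h$, we have $u(a)=U(Bh+i\tau)$ and the denominator is $1+e^{2\pi\tau/h}$. So the integral converges for
\[
-\tfrac{3\pi}2-Bh<\im\xi<Bh-\tfrac\pi2 .
\]
By the residue theorem, different choices of $B$ define the same function.

Take $B\ge2$ and shift $a$ by one. This gives
\begin{equation}\label{rec}
X(\xi+ih)-X(\xi-ih)=ie^\xi X(\xi),
\end{equation}
and by this equation $X$ extends to an entire function. The function $X^*(\xi)=\overline{X(\bar\xi)}$ also solves \eqref{rec}. For $l\in\mathbb Z$ we put $X_l=X(ilh-i\pi/2)$. Then
\begin{equation}\label{recl}
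X_{l+1}=q^lX_l+X_{l-1}.
\end{equation}

\begin{proposition}\label{exact}
For every $d\ge1$ we have $rF_d=|X_d|^2-|X_{-d}|^2$.
\end{proposition}

\begin{proof}
The sequence $X'_l=(-1)^l\overline{X_{-l}}$ also solves \eqref{recl}. The determinant $D_l=X_{l+1}X'_l-X'_{l+1}X_l$ satisfies $D_l=-D_{l-1}$. When a solution of \eqref{recl} at $d$ is expressed through its values at $-d+1$ and $-d$, the coefficient of the first value is $F_d$. Hence
\[
(-1)^d(|X_d|^2-|X_{-d}|^2)=X_dX'_{-d}-X'_dX_{-d}=F_dD_{-d}=(-1)^dF_dD_0 .
\]
It remains to show that $D_0=r$. Let $Z(\xi)=X^*(\xi+i\pi)$ and
\[
W(\xi)=X(\xi+ih)Z(\xi)+X(\xi)Z(\xi+ih).
\]
Then $D_0=W(-i\pi/2)$. By \eqref{rec}, $W$ has period $ih$, so it is a holomorphic function of $e^{r\xi}\in\mathbb C^*$.

On the strip $0\le\im\xi+\pi/2\le h$, all four factors can be computed from \eqref{X} with $B=3$. This shows that $W\to2u(0)^2=r$ as $\re\xi\to-\infty$, and that $W=O(e^{6\re\xi})$ as $\re\xi\to+\infty$. Since $r\ge7$, Liouville's theorem gives $W\equiv r$.
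\end{proof}

\subsection{Estimates for the integral}

\begin{lemma}\label{estimates}
The following hold as $r\to\infty$.
\begin{enumerate}
\item For every $\delta>0$, we have $X=O(e^{\delta r})$ on the segment $i[-\frac{3\pi}2,-\frac\pi2]$.
\item On compact subsets of $\Sigma$, the function $Y=X-X^*$ satisfies
\[
Y(\xi)=O\big(re^{\re(\pi\xi-\Xi(\xi))/h}\big).
\]
\item On compact subsets of $\Sigma\cap\{\im\xi\le0\}$,
\[
X(\xi)=\sqrt{r\tan\alpha(\xi)}\;e^{-\xi/2}e^{\Xi(\xi)/h}(1+O(h)),
\]
with a full expansion in powers of $h$ whose coefficients are holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $B$ so that $Bh$ tends to a small number $\sigma_0>0$. By Lemma \ref{U}, the terms of the sum in \eqref{X} are $O(e^{\Lambda(Bh)/h})$. By \eqref{linear}, the integrand is $O(e^{(\Lambda(Bh)-Bh|\tau|)/h})$. Since $\Lambda(\sigma_0)\to0$ as $\sigma_0\to0$, the claim follows.

(2) Put $g(\beta)=\Lambda(\beta)+\xi\beta$. Take $Bh>\frac\pi2+|\im\xi|$ and subtract from \eqref{X} its conjugate. The result is
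\[
Y(\xi)=\frac{e^{-\xi/2}}{h}\int_{Bh+i\infty}^{Bh-i\infty}U(\beta)e^{\xi\beta/h}\,d\beta .
\]
The function $g$ has the critical point $\pi-\alpha(\xi)$, with critical value $\pi\xi-\Xi(\xi)$. By \eqref{vert}, the real part of this point exceeds $\frac\pi2+|\im\xi|$, so we may move the line of integration onto it. On that line $\re g$ is strictly concave and is largest at the critical point. Lemma \ref{U} now gives the bound.

(3) Choose $B$ as in (1). The factor $(1+e^{2\pi\tau/h})^{-1}$ differs from the indicator function of $\{\tau<0\}$ by at most $e^{-2\pi|\tau|/h}$. Let $R(\xi)$ be the sum in \eqref{X} plus the integral with this difference as kernel. Then
\begin{equation}\label{main-int}
X(\xi)=R(\xi)+\frac{e^{-\xi/2}}h\int_\Gamma U(\beta)e^{\xi\beta/h}\,d\beta ,
\end{equation}
where $\Gamma$ is any path in the open strip which starts at $Bh$ and eventually runs down the line $\re\beta=3\pi/4$. For $-\frac{3\pi}2<\im\xi<-\frac\pi2$ this is Cauchy's theorem. It extends to $\im\xi<\pi/4$ by analytic continuation.

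By \eqref{linear}, $R(\xi)=O(re^{(\Lambda(Bh)+Bh|\re\xi|)/h})$. Since $\re\Xi(\xi)>0$, this is exponentially smaller than $e^{\Xi(\xi)/h}$ once $\sigma_0$ is small.

Consider the curve $t\mapsto\alpha(\xi+t)$, $t\in\mathbb R$. For real $\xi$ we take boundary values from below. The curve starts at $0$, and its imaginary part tends to $-\infty$. Along it,
\[
\frac{d}{dt}\re g(\alpha(\xi+t))=-t\,\re\tan\alpha(\xi+t).
\]
So $\re g$ has a unique maximum on the curve, at the critical point $\alpha(\xi)$.

We form $\Gamma$ from four pieces. First join $Bh$ to the beginning of the curve by a short segment, on which $g$ is small. Then follow the curve until $-\im\beta$ is large. Next move right to $\re\beta=3\pi/4$; here $\re g$ decreases, because its derivative is $\re\xi-\log|2\sin\beta|$. Finally move down; by \eqref{vert}, $\re g$ then decreases at least linearly.

The saddle point method applies to \eqref{main-int}, with $g(\alpha(\xi))=\Xi(\xi)$ and $g''=-\cot\alpha(\xi)$. Its leading factor is $h^{-1}\sqrt{2\pi h\tan\alpha}=\sqrt{r\tan\alpha}$. After a small change near the critical point, the same path serves for all nearby values of $\xi$. This gives uniformity on compact sets.
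\end{proof}

\subsection{The potential function}
Define the entire function
\[
\Phi(y)=\frac1r\,X(-iy/2)\,X^*(iy/2).
\]
The potential $V_0$ is even and holomorphic on the slit strip
\[
\Omega=\{|\re y|<\pi\}\setminus\{i\eta:|\eta|\ge\eta_0\},\qquad\eta_0=2\log2 .
\]
By Lemma \ref{estimates}(3), on compact subsets of $\Omega\cap\{\re y\ge0\}$ we have
\begin{equation}\label{Phi}
\Phi(y)=\sqrt{T_+}\sqrt{T_-}\;e^{V_0(y)/2h}(1+O(h)),
\end{equation}
with a full expansion in powers of $h$.

Let $j$ run over the numbers in $\frac12+\mathbb Z$ with $|j|<r/2$. Exactly one of $\pm j$ has the form $r/2-2d$ with $1\le d\le(r-1)/2$. So there is a unique even function $\mathcal F$ of $j$ with $\mathcal F(r/2-2d)=F_d$.

\begin{proposition}\label{interp}
Let $\delta>0$, and let $x_1<\pi$ be close enough to $\pi$. Then, uniformly in $j$ and locally uniformly in $x_1$,
\[
\mathcal F(j)=\begin{cases}\Phi(h|j|)+O(e^{\delta r})&\text{if }h|j|\le x_1,\\ O(e^{\delta r})&\text{if }h|j|>x_1.\end{cases}
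\]
\end{proposition}

\begin{proof}
We may take $j=r/2-2d$. With $y=hj$ we have $X_d=X(-iy/2)$. The term $|X_{-d}|^2$ in Proposition \ref{exact} is $O(e^{\delta r})$ by Lemma \ref{estimates}(1).

If $0<y\le x_1$, then $|X_d|^2=r\Phi(y)$ exactly.

If $-x_1\le y<0$, then $X_d=X^*(\xi)+Y(\xi)$ with $\xi=i|y|/2$, and $|X^*(\xi)|^2=r\Phi(|y|)$. By Lemma \ref{estimates}, $X^*Y=O(r^{3/2})$ and $Y=O(r)$. Hence $|X_d|^2=r\Phi(|y|)+O(r^2)$.

If $y>x_1$, then $d<(\pi-x_1)/2h$, and the trivial bound $|F_d|\le4^d$ is enough.

If $y<-x_1$, start from the last two indices with $y\ge-x_1$. There $X_d=O(re^{\re\Xi(ix_1/2)/h})$. There are at most $(\pi-x_1)/2h+1$ further steps of \eqref{recl}, and each at most doubles the bound. Both $\re\Xi(ix_1/2)$ and $\pi-x_1$ tend to $0$ as $x_1\to\pi$.
\end{proof}

\section{Poisson summation formula}\label{poisson}

For $p\ge1$ and $k\in\mathbb Z$, put $j_k^\pm=(k-\frac12)r\pm1$ and
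\[
g_k(j)=\frac{(-1)^k}{\sqrt{rp}}\sum_\pm\pm\exp\Big(\frac{\pi i}{rp}\big(sj^2-2jj_k^\pm+m^*(j_k^\pm)^2\big)\Big).
\]
Since $m^*$ is prime to $p$, the integer $p+m^*+pm^*$ is odd. A direct substitution then gives
\begin{equation}\label{gk}
g_{k+p}(j)=-e^{-2\pi ij}g_k(j),\qquad g_{1-k}(-j)=g_k(j).
\end{equation}
Let $G=g_1+\dots+g_p$. The next formula is a version of Jeffrey's formula for the matrix coefficients of the modular group \cite{Je}.

\begin{proposition}\label{sum}
We have
\[
\RT_r(M_\varepsilon(m/p))\doteq e^{\pi i\varepsilon r/8}\sum_{0<j<r/2}\mathcal F(j)G(j).
\]
\end{proposition}

\begin{proof}
Regard a vector indexed by colors as an odd function $f$ on $\mathbb Z/r$. Attach to it the even distribution
\[
\hat f=\sum_{n\in\mathbb Z}(-1)^nf(n)\,\delta_{n-r/2}
\]
on the real $j$-line. Let $\mathsf T$ be multiplication by $e^{\pi ij^2/r}$, and let $\mathsf S$ be the Fourier transform with kernel $r^{-1/2}e^{-2\pi ijj'/r}$. Expanding $(n-r/2)^2$ gives $\mathsf T\hat f\doteq\widehat{Tf}$. The Poisson summation formula
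\begin{equation}\label{comb}
\sum_{l\in\mathbb Z}(-1)^le^{-2\pi ilj}=\sum_{n\in\mathbb Z}\delta_{n+1/2}
\end{equation}
gives $\mathsf S\hat f\doteq\widehat{Sf}$.

The operator $\mathsf T^{m_1}\mathsf S\cdots\mathsf T^{m_t}\mathsf S$ has the kernel
\[
\doteq\frac1{\sqrt{rp}}\exp\Big(\frac{\pi i}{rp}(mj^2-2jj'+m^*j'^2)\Big)
\]
for some inverse $m^*$ of $m$ modulo $p$. This is clear for $t=1$. For the inductive step, one Fresnel integral changes the data $(m,p,m^*)$ into $(m_1m-p,\;m,\;(mm^*-1)/p)$ when $\mathsf T^{m_1}\mathsf S$ is applied on the left. Changing $m^*$ by $p$ changes $g_k$ only by a factor allowed in $\doteq$.

The basis vector of color $1$ corresponds to the distribution $-\sum_{k,\pm}\pm(-1)^k\delta_{j_k^\pm}$. Apply the kernel to it and use \eqref{gk} and \eqref{comb}. For the odd function $f=(T^{m_1}S\cdots T^{m_t}S)_{\bullet1}$ we obtain
\[
(-1)^nf(n)\doteq e^{-\pi i\varepsilon j^2/2r}G(j),\qquad j=n-r/2 .
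\]
In particular $G$ is even on $\frac12+\mathbb Z$.

For $n=2c+1$ we have $(-1)^cq^{c(c+1)}\doteq e^{\pi ir/8}e^{\pi ij^2/2r}$. By \eqref{surgery}, Lemma \ref{half} and Proposition \ref{continuant}, the invariant is therefore $e^{\pi i\varepsilon r/8}$ times the sum of $\mathcal FG$ over the points $j=r/2-2d$. Since $\mathcal FG$ is even, this equals the sum over $j>0$.
\end{proof}

Put $\mathcal K(j)=G(j)/(1+e^{-2\pi ij})$. By \eqref{gk}, this function equals $\sum_{k\ge1}g_k$ in the lower half-plane and $-\sum_{k\le0}g_k$ in the upper half-plane. Hence it is odd. Its residue at $j\in\frac12+\mathbb Z$ is $G(j)/2\pi i$.

For bounded $y$ with $\im y\le0$, at distance at least $h/4$ from $h(\frac12+\mathbb Z)$, we have
\begin{equation}\label{Kbound}
\mathcal K(y/h)=O\big(e^{\re(V(y)-V_0(y))/2h}\big).
\end{equation}
If moreover $\im y$ stays away from $0$, then $g_1$ dominates, and for some $c>0$
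\begin{equation}\label{Kmain}
\mathcal K(y/h)\doteq\frac{2e^{\pi im^*r/4p}}{\sqrt{rp}}\,e^{(V(y)-V_0(y))/2h}\Big(\sin\frac{y-\pi m^*}p+O(e^{-cr})\Big).
\end{equation}

\begin{proposition}\label{integral}
Let $\delta$ and $x_1$ be as in Proposition \ref{interp}, and round $x_1$ to a multiple of $h$. Let $\eta_*>0$. Let $\gamma_-$ be a path from $-x_1$ to $-i\eta_*$ and $\gamma_+$ a path from $-i\eta_*$ to $x_1$, both in the open lower half-plane apart from their real endpoints. Then
\[
\RT_r(M_\varepsilon(m/p))\doteq\frac{e^{\pi i\varepsilon r/8}}h(I_-+I_0+I_+)+O(re^{\delta r}),
\]
where
\[
I_\pm=\int_{\gamma_\pm}\Phi(\pm y)\mathcal K(y/h)\,dy,\qquad I_0=\int_0^{-i\eta_*}\big(\Phi(y)-\Phi(-y)\big)\mathcal K(y/h)\,dy .
\]
\end{proposition}

\begin{proof}
The function $G$ is bounded on the real line. By Propositions \ref{interp} and \ref{sum}, it suffices to compute the sum of $\Phi(hj)G(j)$ over $0<hj<x_1$. This sum is the integral of $h^{-1}\Phi(y)\mathcal K(y/h)$ along a positive loop that crosses the real axis at $0$ and at $x_1$.

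For the lower half of the loop take $[0,-i\eta_*]$ followed by $\gamma_+$. In the upper half substitute $-y$ for $y$. Since $\mathcal K$ is odd, this gives the integral of $h^{-1}\Phi(-y)\mathcal K(y/h)$ along $\gamma_-$ followed by $[-i\eta_*,0]$.
\end{proof}

\section{Asymptotic expansion at the root of unity $e^{\frac{4\pi i}{r}}$}\label{asymptotic}

From now on we assume \eqref{hyp} and $s>0$. Since $s\in\frac12\mathbb Z$, either $p\ge5$, or $p\le4$ and $s\ge3/2$.

\subsection{The critical point}
Write $y=x-i\eta$, $\alpha_\pm=\alpha(\pm iy/2)$ and $f(x,\eta)=\re V(y)$. Then $V_0'=i(\alpha_+-\alpha_-)$, and
\begin{gather}
f_x=-\im(\alpha_+-\alpha_-)+\frac{2s\eta}p,\qquad f_\eta=\re(\alpha_+-\alpha_-)+\frac{2sx-2\pi}p,\label{fx}\\
V''=-\frac{T_++T_-}2+\frac{2is}p .\label{V2}
\end{gather}
So $\re V''<0$ on $\Omega$. Thus $f$ is strictly concave in $x$ and strictly convex in $\eta$ on $\Omega$. It extends continuously to $[0,\pi]\times[0,\infty)$, where it is still concave in $x$ and convex in $\eta$.

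On the real axis, $f(x,0)=V_0(x)$ is even, decreases on $[0,\pi]$, and vanishes at $\pi$. On the line $x=\pi$ we have $f(\pi,\eta)=2\pi(s-1)\eta/p$.

For $0\le\eta\le\eta_0$ we define
\[
\mu(\eta)=\pi\eta-2\Xi(\eta/2)+2\Xi(-\eta/2),\qquad f^\flat(\eta)=\mu(\eta)-\frac{2\pi\eta}p .
\]

\begin{proposition}\label{critical}
The function $V$ has a unique critical point $y_0=x_0-i\eta'$ with $0<x_0<\pi$ and $\eta'>0$. The number $v=\re V(y_0)$ is positive. There is $\eta_*\in(0,\eta_0)$ such that
\[
f(0,\eta_*)<v\qquad\text{and}\qquad f^\flat<v\ \text{ on }[0,\eta_*].
\]
\end{proposition}

\begin{proof}
We first examine the segment $x=0$, $0\le\eta\le\eta_0$, on which $\alpha_\pm$ are real. The sum $\alpha_++\alpha_-$ has derivative $(T_+-T_-)/2\ge0$. Since $\arcsin\frac14<\frac\pi{10}$, we get
\begin{equation}\label{angles}
\frac\pi3\le\alpha_++\alpha_-\le\frac\pi2+\arcsin\frac14<\frac{3\pi}5 .
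\end{equation}
For the same reason, $\alpha_+-\alpha_->2\pi/5$ at $\eta=\eta_0$. We also have
\[
\mu(0)=0,\qquad\mu'=\pi-\alpha_+-\alpha_- .
\]
The difference $f(0,\eta)-f^\flat(\eta)=4\Xi(\eta/2)-\pi\eta$ decreases to $0$ at $\eta_0$, so it is nonnegative.

Suppose that $p\ge5$. By \eqref{fx}, the convex function $f(0,\cdot)$ has its unique minimum at a point $\eta_*\in(0,\eta_0)$. By \eqref{angles}, $f^\flat$ is strictly increasing. Hence
\begin{equation}\label{big}
0<\max_{[0,\eta_*]}f^\flat\le f(0,\eta_*)=\min_{\eta\ge0}f(0,\eta).
\end{equation}

Suppose that $p\le4$. Then $(f^\flat)'\le\pi/6$ by \eqref{angles}. So $f^\flat\le\frac\pi3\log2<0.73$ on $[0,\eta_0]$, and $f(0,\eta_0)<0.73$. Choose $\eta_*<\eta_0$ with $f(0,\eta_*)<0.73$.

In this case we also need a lower bound. For real $y\in[2\pi/3,\pi]$ we have $\sinh(\im\alpha_+)\ge\frac12\sin\frac y2\ge\frac{\sqrt3}4$. So $-V_0'=2\im\alpha_+>0.8$ there, and $V_0(2\pi/3)>0.83$. Since $f_\eta(\pi/s,0)=0$ and $s\ge3/2$, convexity gives
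\begin{equation}\label{small}
\min_{\eta\ge0}f(\pi/s,\eta)=V_0(\pi/s)>0.83 .
\end{equation}

Now we find the critical point. If $p\ge5$ then $f(0,\eta)\to\infty$ as $\eta\to\infty$, and if $s>1$ then $f(\pi,\eta)\to\infty$. So we can choose $R>\eta_0$ with $\max_xf(x,R)>\max_xf(x,0)$, the maxima being taken over $[0,\pi]$. By the minimax theorem there are a point $(x_0,\eta')\in[0,\pi]\times[0,R]$ and a number $v$ with
\[
f(x,\eta')\le v\le f(x_0,\eta)\qquad\text{for all }(x,\eta)\in[0,\pi]\times[0,R].
\]
By \eqref{big} and \eqref{small}, $v>0$, and $v>0.83$ if $p\le4$. The point is not on the boundary of the rectangle:
\begin{itemize}
\item $\eta'=R$ is excluded by the choice of $R$.
\item $x_0=\pi$ would give $v\le f(\pi,0)=0$.
\item $x_0=0$ with $p\le4$ would give $v\le f(0,\eta_*)<0.73$.
\item $x_0=0$ with $p\ge5$ would give $\eta'=\eta_*$, but $f_x(0,\eta_*)=2s\eta_*/p>0$.
\item $\eta'=0$ would force $x_0=0$.
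\end{itemize}
So $y_0=x_0-i\eta'$ is a critical point of $V$. It is unique because $\re V''<0$ on a convex domain, which makes $V'$ injective there.

The two inequalities are now clear for $p\le4$. For $p\ge5$ they follow from \eqref{big}, since $f(0,\eta_*)\le f(0,\eta')<v$ by strict concavity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $\delta<v/4\pi$. Choose $x_1>x_0$ so close to $\pi$ that Proposition \ref{interp} applies and $V_0(x_1)<v$. Choose $x'\in(0,x_0)$ so small that $f<v$ on $[0,x']\times\{\eta_*\}$. In Proposition \ref{integral} we use the following polygonal paths, written in the coordinates $(x,\eta)$:
\begin{align*}
\gamma_-&:\ (-x_1,0)\to(-x_1,\eta_*)\to(0,\eta_*),\\
\gamma_+&:\ (0,\eta_*)\to(x',\eta_*)\to(x',\eta')\to(x_1,\eta')\to(x_1,0).
\end{align*}
They lie in a fixed compact subset of $\Omega$. By \eqref{Phi} and \eqref{Kbound}, the integrands of $I_\pm$ are $O(e^{f/2h})$ on them.

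\emph{The integral $I_-$.} By \eqref{fx}, $f_x>0$ for $x<0$. So $f\le f(0,\eta_*)$ on the horizontal side of $\gamma_-$. By convexity in $\eta$, on the vertical side $f$ is at most the larger of $V_0(x_1)$ and $f(0,\eta_*)$. Both are less than $v$. So $I_-$ is exponentially smaller than $e^{v/2h}$.

\emph{The integral $I_0$.} For $y=-i\eta$ we have
\[
r\big(\Phi(y)-\Phi(-y)\big)=Y(-\eta/2)X^*(\eta/2)-Y(\eta/2)X^*(-\eta/2).
\]
By Lemma \ref{estimates}, the two terms are $O(r^{3/2}e^{-\mu(\eta)/2h})$ and $O(r^{3/2}e^{\mu(\eta)/2h})$, and $\mu\ge0$. Together with \eqref{Kbound}, this bounds the integrand by $O(r^{1/2}e^{f^\flat(\eta)/2h})$. By Proposition \ref{critical}, $I_0$ is exponentially smaller than $e^{v/2h}$.

\emph{The integral $I_+$.} On the side $\eta=\eta'$, the function $f$ is strictly concave and has its maximum $v$ at $y_0$. On the first side $f<v$ by the choice of $x'$. On the two vertical sides $f$ is convex and is less than $v$ at both ends. So the saddle point method applies. By \eqref{Phi} and \eqref{Kmain},
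\[
\frac{I_+}h\doteq\frac{2e^{\pi im^*r/4p}}{h\sqrt{rp}}\sqrt{\frac{4\pi h}{-V''(y_0)}}\,\sin\Big(\frac{y_0-\pi m^*}p\Big)\sqrt{T_+}\sqrt{T_-}\;e^{V(y_0)/2h}(1+O(h)),
\]
with a full expansion in powers of $h$.

Now use $rh=2\pi$ and \eqref{V2}, and multiply by $e^{\pi i\varepsilon r/8}$. The right-hand side becomes $\omega e^{r\zeta/4\pi}(1+O(h))$. We have $\omega\ne0$ because $y_0$ is not real. The error in Proposition \ref{integral} is exponentially smaller, by the choice of $\delta$. The factor $e^{\pi ic_3/r}$ hidden in $\doteq$ is absorbed by the constants $\kappa_l$. This proves the theorem. \qed

\subsection{Proof of Lemma \ref{geometry}}
The manifold $E_0$ is made of two ideal tetrahedra with shapes $z$ and $w$. The edge equation is $z(1-z)w(1-w)=1$. The logarithmic holonomies of the longitude and the meridian of the knot are $2\log(z(1-z))$ and $\pm\log(w(1-z))$ \cite[Chapter 4]{Th}. For $y\in\Omega$ put
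\[
z=\tfrac12(1+i\cot\alpha_-),\qquad w=\tfrac12(1+i\cot\alpha_+).
\]
Both shapes have positive imaginary part, and $y=0$ gives the complete structure. We have
\[
z(1-z)=e^{iy},\qquad w(1-w)=e^{-iy},\qquad w(1-z)=e^{-i(\alpha_+-\alpha_-)} .
\]
Let $\lambda$ be the boundary of the fiber and $\nu_\varepsilon$ the framing curve of $K_\varepsilon$. With suitable orientations, the holonomies for $E_0$ are $H(\lambda)=2iy$ and $H(\nu_0)=V_0'(y)$.

The bundles $E_0$ and $E_1$ have the same triangulated infinite cyclic cover. On it, $\iota$ preserves each tetrahedron together with its shape, and it moves the cusp by half of $\lambda$ (see \cite{Gu}). So the same shapes solve the gluing equations of $E_1$, and in both cases
\[
H(\lambda)=2iy,\qquad H(\nu_\varepsilon)=V_0'(y)+i\varepsilon y .
\]
The filling curve is $\gamma=m\lambda+p\nu_\varepsilon$, and $H(\gamma)=pV'(y)+2\pi i$. Hence $H(\gamma)=2\pi i$ at $y_0$. By \cite{Th}, the completion of this structure is a hyperbolic metric on $M$.

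Thus \eqref{hyp} implies that $M$ is hyperbolic. It excludes ten slopes for $\varepsilon=0$. For $\varepsilon=1$ it excludes eight, namely $p=0$ and
\[
(p,s)=(1,\pm\tfrac12),\ (2,0),\ (3,\pm\tfrac12),\ (4,\pm1).
\]
The manifolds $E_0$ and $E_1$ have exactly ten and eight non-hyperbolic fillings \cite{Th,MP}. This proves the first assertion.

Let $\kappa=m'\lambda+m^*\nu_\varepsilon$, where $mm^*-pm'=1$. This curve is isotopic to the core of the filling. At $y_0$,
\[
H(\nu_\varepsilon)=\frac{2i(\pi-my_0)}p,\qquad H(\kappa)=\frac{2i(\pi m^*-y_0)}p .
\]
The formula of Neumann--Zagier and Yoshida \cite{NZ,Yo,Ne} states that
\[
\Vol(M)+i\,\CS(M)\equiv\Psi-\frac{H(\lambda)H(\nu_\varepsilon)}{4i}+\frac\pi2H(\kappa)\mod i\pi^2\mathbb Z .
\]
Here $d\Psi=\frac1{2i}H(\nu_\varepsilon)\,dH(\lambda)$, and $\Psi=\Vol(E_\varepsilon)+i\,\CS(E_\varepsilon)$ at the complete structure. The overall sign of $\CS$ is a convention. We use the same one for both values of $\varepsilon$, so it is that of \cite{Oh,WY}.

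We have $\Vol(E_\varepsilon)=4\Lambda(\pi/6)=V_0(0)$ and $\CS(E_\varepsilon)\equiv\varepsilon\pi^2/2$ \cite{MO}. So $\Psi=V_0(y)+i\varepsilon(y^2+\pi^2)/2$. Substituting the holonomies turns the right-hand side into $\zeta$.

For the torsion we use Porti's formulas \cite[Chapter 4]{Po}. They give
\[
\Tor(M)=\pm\frac{dH(\gamma)}{dH(\lambda)}\cdot\frac{\mathbb T_\lambda}{4\sinh^2(H(\kappa)/2)},
\]
where $\mathbb T_\lambda$ is the torsion of $E_\varepsilon$ with respect to $\lambda$. It depends only on the action of the monodromy on the character variety of the fiber, and $\iota$ acts trivially on that variety. So for both values of $\varepsilon$ it has the value known for the figure-eight knot:
\[
\mathbb T_\lambda=\pm\sqrt{17-8\cos y_0}=\pm4\cos\alpha_+\cos\alpha_-=\pm\frac1{T_+T_-}.
\]
Finally, $dH(\gamma)/dH(\lambda)=pV''(y_0)/2i$. With \eqref{V2} this gives $\omega^{-2}=\pm i\,\Tor(M)$. \qed

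\section{Related Questions}

1. The remaining short surgeries on twist knots are still open. The integral ones are fillings of the punctured torus bundles obtained by replacing $t_b^{-1}$ with a power of it. Is there an analogue of Proposition \ref{exact} for these bundles?

2. For longer monodromies we expect the trace to receive exponentially large contributions from non-geometric representations. The error in Proposition \ref{interp} would then no longer be subexponential. It would be interesting to control it, and so to prove \eqref{CY} for all hyperbolic fillings of all once-punctured torus bundles.

\end{document}
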